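# Chaos in the 3-D Dynamical System of Scalar Field and its Cosmological Implications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Tu, Huang and Shu wrote the flat FRW equations for a scalar field and a barotropic fluid as three-dimensional autonomous systems, and asked whether such a model can be chaotic. Tian later found numerical evidence that it can. We answer the question with proofs and obtain two sharp thresholds. Systems closed by a single-valued function $\Gamma(\lambda)$ are never chaotic. For quintessence whose slope $\lambda(\phi)$ is periodic with mean $\bar\lambda$, chaos is impossible when $\bar\lambda^2\le3\gamma_b$. For every larger mean slope and $1\le\gamma_b<2$, we construct analytic, strictly decreasing potentials with a chaotic attractor. When $\bar\lambda^2>6$, every potential in this class that has a critical point gives positive topological entropy, and the number 6 cannot be lowered. The last result covers open parameter ranges of two dark energy potentials already in the literature.

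## 1 Introduction

Scalar fields are the simplest dynamical candidates for dark energy, and much of what is known about their evolution comes from phase-space analysis [2, 3]. An exponential potential leads to a planar system. For other potentials one adds the slope $\lambda=-V_\phi/V$ as a variable, and closes the equations by regarding $\Gamma=VV_{\phi\phi}/V_\phi^2$ as a function of $\lambda$ [4, 5]. Fang, Tu, Huang and Shu [1] gave three-dimensional systems for quintessence, tachyon, k-essence and general non-canonical fields. They observed that the known argument against chaos in flat single-field cosmology [6] leaves out matter, and asked whether matter makes chaos possible.

Chaos is well documented in models with spatial curvature or several fields [7–9]. For one field in a flat universe, the closest work is that of Tian [10, 11] on the potential

$$V=V_0\exp\Big[-\frac{\lambda_1+\lambda_2}{2}\phi-\frac{\alpha(\lambda_1-\lambda_2)}{2}\sin\frac{\phi}{\alpha}\Big].\tag{1}$$

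Its slope is periodic, as is that of the earlier potential of Dodelson, Kaplinghat and Stewart [12]. Tian found period doubling and chaotic solutions numerically, and inferred a lower bound on the mean slope from the exponential limit. To our knowledge, no proof of chaos has been given for these models, nor a criterion for which potentials allow it.

In this paper we show that the closure used in [1] excludes chaos (Theorem 1). For a periodic slope with mean $\bar\lambda$ and a fluid $p_b=(\gamma_b-1)\rho_b$, we prove the following.

| Mean slope | Dynamics |
|---|---|
| $\bar\lambda^2\le3\gamma_b$ | No potential is chaotic (Theorem 2). |
| Any $\bar\lambda^2>3\gamma_b$, with $\gamma_b\ge1$ | Some analytic decreasing potentials have a chaotic attractor (Theorem 3). |
| $\bar\lambda^2>6$ | Every potential with a critical point has positive entropy (Theorem 4). |

Section 2 sets up the equations and states the results that we quote. Section 3 treats the four cases in turn, and section 4 discusses their cosmological meaning.

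## 2 Basic Framework for Scalar Field with Matter

We set $8\pi G=1$ and take $0<\gamma_b<2$, $V>0$ and $H>0$. For quintessence,

$$3H^2=\tfrac12\dot\phi^2+V+\rho_b,\qquad \ddot\phi+3H\dot\phi+V_\phi=0,\qquad \dot\rho_b=-3\gamma_bH\rho_b .\tag{2}$$

It is convenient to use

$$\psi=\sqrt6\,\phi,\quad \mu=\frac{\lambda}{\sqrt6},\quad g=\frac{\gamma_b}{2},\quad x=\frac{\dot\phi}{\sqrt6H},\quad Y=y^2=\frac{V}{3H^2},\quad \Omega=1-\Omega_\phi=\frac{\rho_b}{3H^2}.\tag{3}$$

Then $Y=1-x^2-\Omega$ and $1+w_\phi=2x^2/\Omega_\phi$. With a prime for $d/dN$, where $N=\ln a$,

$$\psi'=6x,\qquad x'=3\big[\mu(\psi) Y-x(1-x^2-g\Omega)\big],\qquad \Omega'=6\Omega(x^2+g\Omega-g),\tag{4}$$

$$Y'=6Y(x^2+g\Omega-\mu x).\tag{5}$$

We shall often use that

$$V\Omega/Y=\rho_b\propto e^{-6gN},\qquad V/Y=3H^2\ \text{ is non-increasing}.\tag{6}$$

If $\mu$ is $C^1$ and has period $L$ and mean $\bar\mu=\bar\lambda/\sqrt6$, we write

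$$V=V_0e^{-\bar\mu\psi-P(\psi)},\qquad \tilde Y=Ye^{P},\qquad \tilde Y'=6\tilde Y(x^2+g\Omega-\bar\mu x),\tag{7}$$

with $P$ periodic. Eq. (4) is then a flow on the compact three-dimensional space $\{\psi \bmod L,\ \Omega\ge0,\ Y\ge0\}$. Reversing the sign of $\phi$ if necessary, we take $\bar\lambda\ge0$.

Entropy is measured per e-fold. By a *chaotic attractor* we mean a trapping region that carries an ergodic Sinai–Ruelle–Bowen (SRB) measure with a positive Lyapunov exponent and positive entropy. This measure must govern the time averages of a set of initial data of positive volume.

We need three facts.

**(F1)** A $C^1$ flow has zero entropy on compact invariant subsets of a smooth invariant surface [13]. By the variational principle, its topological entropy vanishes if every ergodic measure is carried by such a surface.

**(F2)** If $\mu>0$ on $[\psi_a,\psi_b]$, an orbit starting in $[\psi_a,\psi_b)$ with $x\ge0$ and $Y>0$ reaches $\psi_b$, and has $x>0$ after its start.

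To see this, note that $x'>0$ at $x=0$. If $\psi_b$ were never reached, $\int x\,dN$ would be finite. Since $x'$ and $x''$ are bounded, $x$ and $x'$ would tend to zero. Then $Y\to0$ and $\Omega\to1$, so $Y'/Y\to6g>0$, a contradiction.

**(F3)** This is a special case of the theorem of Wang and Young [14], with the Misiurewicz condition in the form of [15, 16]. Let $I$ be a compact interval and $X=I\times[-u_0,u_0]$. Let $F_A:X\to I$ be a $C^3$ family, and put $f_A=F_A(\cdot,0)$. Assume the following at $A=A_*$.

1. The map $f_{A_*}$ sends $I$ into its interior and has negative Schwarzian derivative. It has one critical point $z_c$, which is non-degenerate. All periodic orbits are repelling, and the orbit of $f_{A_*}(z_c)$ stays away from $z_c$.
2. The critical value of $f_A$ and the continuation of $f_{A_*}(z_c)$ with the same itinerary have different $A$-derivatives.
3. $\partial_uF_{A_*}(z_c,0)\neq0$.

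Then every family of embeddings $T_A:X\to X$ that is close enough to $(F_A,0)$, in the $C^3$ norm in $(z,u,A)$, has an SRB measure for a set of $A$ of positive Lebesgue measure.

If also $|\det DT_A|<1$, the second Lyapunov exponent is negative. Standard results then give an ergodic SRB measure with positive entropy and a basin of positive area [17], as well as horseshoes [18].

## 3 Dynamical System of Various Potentials

### 3.1 Dynamical system for single-valued $\Gamma(\lambda)$

For (phantom) quintessence, the system of [1] has $\lambda'=-\sqrt6\,x f(\lambda)$ with $f=\lambda^2(\Gamma-1)$. For (phantom) tachyon and k-essence one uses $x=\dot\phi$ and $\lambda=V_\phi/V^{3/2}$, and $\lambda'=\sqrt3\,xyf(\lambda)$ with $f=\lambda^2(\Gamma-\frac32)$.

**Theorem 1.** *In each of these systems, the topological entropy is zero on every compact invariant set with $\Omega_\phi\le1$ near which the vector field is $C^1$.*

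*Proof.* The zeros of $f$ give invariant planes. On an interval between zeros, $d\ln V/d\lambda=\lambda/f(\lambda)$ in every case. Hence

$$M=\frac{1-\Omega_\phi}{y^2}\exp\int^\lambda\frac{s\,ds}{f(s)}\tag{8}$$

is a function on phase space that is proportional to $\rho_b$ along each orbit. So $M'=-3\gamma_bM$. By Poincaré recurrence, the set $0<M<\infty$ has measure zero for every invariant probability measure.

An ergodic measure is therefore carried by $\{y=0\}$, by $\{\Omega_\phi=1\}$, or by a plane $\{\lambda=\text{const}\}$. These are smooth invariant surfaces, and (F1) applies. ∎

The system for $L=F(X)-V(\phi)$ is closed in [1] by assuming that $\phi$ and $\dot\phi$ can be recovered from the dynamical variables. On an invariant region where this holds, $\rho_b=\rho_\phi(1-\Omega_\phi)/\Omega_\phi$ is again a function on phase space, and the same proof applies.

Monotone functions have been used in a similar way for quintessence in [19, 20]. Here no energy condition on the field is needed.

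### 3.2 Dynamical system for periodic slope with $\bar\lambda^2\le3\gamma_b$

For a periodic slope, $\rho_b$ cannot be recovered from the point in phase space. When the mean slope is small, another monotone function takes its place.

**Theorem 2.** *If $\bar\lambda^2\le3\gamma_b$, then $\Omega_\phi\to1$ along every orbit with $Y>0$, and the topological entropy is zero.*

*Proof.* The hypothesis reads $\bar\mu^2\le g$. For $Z=\Omega/\tilde Y^2$, Eqs. (4) and (7) give

$$Z'=-6Z\big[(x-\bar\mu)^2+g\Omega+g-\bar\mu^2\big]\le-6g\Omega Z.\tag{9}$$

If $Z\to0$, then $\Omega=Z\tilde Y^2\to0$. Otherwise $\int\Omega\,dN<\infty$, and $\Omega\to0$ because $\Omega'$ is bounded. Moreover, $Z$ decreases strictly where $\Omega Y>0$. So every ergodic measure is carried by $\{\Omega=0\}$ or $\{Y=0\}$, and (F1) applies. ∎

Now let $\bar\lambda$ be arbitrary, and consider an ergodic measure carried by $\{\Omega Y>0\}$. By recurrence, the bounded functions $(\ln\Omega)'$ and $(\ln\tilde Y)'$ have mean zero. This gives the identities

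$$\langle x^2+g\Omega\rangle=g=\bar\mu\langle x\rangle .\tag{10}$$

### 3.3 Dynamical system for periodic slope with $\bar\lambda^2>3\gamma_b$

**Theorem 3.** *Let $1\le\gamma_b<2$. There is a strictly positive trigonometric polynomial $\lambda_0$ such that the slope $\lambda_0(\phi/\alpha)$ gives a chaotic attractor for a set of $\alpha$ of positive measure. Either of the following can be required in addition.*

*(a) $\lambda_0<\Lambda$ everywhere, for any given $\Lambda>\sqrt{3\gamma_b}$.*

*(b) The mean of $\lambda_0$ is any given $\bar\lambda>\sqrt{3\gamma_b}$. Moreover, for any given $\epsilon>0$, every orbit in the trapping region passes in each period through a stage with $\Omega_\phi<\epsilon$, and through a stage with $\Omega_\phi>1-\epsilon$ and $w_\phi<-1+\epsilon$.*

We first build a piecewise potential from three elements, and smooth it at the end:

- a *plateau* has $\mu=0$;
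- a *ramp* has constant $\mu>0$;
- a *cliff* replaces $V$ by $V/K$ at one point, with $H$ and $\rho_b$ continuous.

In this subsection we write $\gamma=\gamma_b$.

For $x>0$ we may use $\psi$ as time:

$$\frac{dx}{d\psi}=\frac{(\mu-x)(1-x^2)+(gx-\mu)\Omega}{2x},\qquad \frac{d\Omega}{d\psi}=\frac{\Omega(x^2+g\Omega-g)}{x}.\tag{11}$$

On a ramp with $\mu<1$, the point $(x,\Omega)=(\mu,0)$ is an equilibrium. Its eigenvalues are $-\sigma$ and $\kappa$, and the eigendirection of $\kappa$ is $x-\mu=-k\Omega$, where

$$\sigma=\frac{1-\mu^2}{2\mu},\qquad \kappa=\frac{\mu^2-g}{\mu},\qquad k(\mu)=\frac{(1-g)\mu}{1+\mu^2-2g}.\tag{12}$$

Fix $\mu_+\in(\sqrt g,1)$ close to $\sqrt g$. From now on $\sigma$ and $\kappa$ refer to this slope. We require that $\gamma\sigma>\kappa$ and that $\sigma/\kappa$ be irrational. We also require $\mu_+<\Lambda/\sqrt6$ in case (a), and $\mu_+<\bar\mu$ in case (b).

Each period begins with a plateau. Let $\mu_*=\mu_+$ in case (a) and $\mu_*=g$ in case (b), and put $D_0=2\,\mathrm{artanh}\,\mu_*$. For small $\delta>0$, define coordinates $(z,u)$ at the entrance of the plateau, and the parameter $\alpha$, by

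$$\Omega=\frac{\delta\beta z}{c_1},\qquad x=\mu_*-k(\mu_*)\Omega+\frac{1-\mu_*^2}{2}\,\delta\beta u,\qquad \alpha=1-\frac{\delta\beta}{D_0},\qquad \beta=A^{1/\gamma}.\tag{13}$$

The constant $c_1>0$ is given below. We shall show that the return map tends to $(F_A,0)$, where

$$F_A(z,u)=Az(1+u-z)^\gamma .\tag{14}$$

Throughout, $(z,u,A)$ ranges over a compact set on which $z$, $A$ and $1+u-z$ are positive. An arrow means convergence as $\delta\to0$, together with all derivatives in $(z,u,A)$. The symbol $\zeta$ denotes a positive smooth function of these variables, and $\varepsilon,\eta,\eta'$ denote positive numbers tending to zero with $\delta$.

**Lemma 1 (plateau).** *There are constants $c_1,c_2>0$ such that, after a plateau of length $\alpha D_0$,*
$$x_{\rm out}\to0,\qquad \frac{\Omega_{\rm out}}{c_2\delta^{1+\gamma}}\to\frac{\beta}{c_1}F_A .$$

*Proof.* On a plateau $\dot\phi\propto a^{-3}$. Let $(x,\Omega)$ be the entrance data and put $s=(a_{\rm in}/a)^3$. Then
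$$H^2/H_{\rm in}^2=h(s)^2=1-x^2(1-s^2)-\Omega(1-s^\gamma),\qquad d\psi=-2x\,ds/h .$$
On an infinite plateau the field would stop after the distance

$$D(x,\Omega)=2x\int_0^1\frac{ds}{h(s)} .\tag{15}$$

This function is smooth near $(\mu_*,0)$, and $D(x,0)=2\,\mathrm{artanh}\,x$. At $(\mu_*,0)$,
$$D_x=\frac{2}{1-\mu_*^2},\qquad D_\Omega=\mu_*\int_0^1\frac{1-s^\gamma}{h^3}ds<\mu_*\int_0^1\frac{ds}{h^3}=\frac{\mu_*}{1-\mu_*^2}.$$
Since $\mu_*<1$, Eq. (12) gives $2k(\mu_*)>\mu_*$. Hence $c_1:=k(\mu_*)D_x-D_\Omega>0$. Eq. (13) now gives
$$(D-\alpha D_0)/\delta\to\beta(1+u-z).$$

The exit value of $s$ solves $2x\int_0^sdt/h(t)=D-\alpha D_0$. Put $s=\delta\tilde s$. The left side divided by $\delta$ converges to $2\mu_*\tilde s/\sqrt{1-\mu_*^2}$, with all derivatives, on compact subsets of $\tilde s>0$. By the implicit function theorem,
$$s/\delta\to c\,\beta(1+u-z),\qquad c=\frac{\sqrt{1-\mu_*^2}}{2\mu_*}.$$
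Finally $x_{\rm out}=xs/h(s)$ and $\Omega_{\rm out}=\Omega s^\gamma/h(s)^2$. This proves the lemma with $c_2=c^\gamma/(1-\mu_*^2)$. ∎

**Lemma 2 (ramp).** *There is a constant $B>0$ with the following property. Suppose $x_{\rm in}\to0$ and $\Omega_{\rm in}/\varepsilon\to\zeta$. After a ramp of slope $\mu_+$ and length $\ell\to\infty$ with $Be^{\kappa\ell}\varepsilon=\eta$,*
$$x_{\rm out}\to\mu_+,\qquad \Omega_{\rm out}/\eta\to\zeta .$$
*If also $e^{-\sigma\ell}/\eta\to0$, then $(x_{\rm out}-\mu_++k(\mu_+)\Omega_{\rm out})/\eta\to0$.*

*Proof.* The saddle $(\mu_+,0)$ of Eq. (11) is non-resonant. By Sternberg's theorem [21], there are smooth coordinates $(w,s)$ near it in which the flow is $(w,s)\mapsto(e^{-\sigma\ell}w,e^{\kappa\ell}s)$. The stable manifold is $\{\Omega=0\}$, so we can normalize these coordinates by
$$\Omega=s\,[1+O(|w|+|s|)],\qquad x-\mu_++k(\mu_+)\Omega=w+O(w^2+s^2).$$

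The orbit starting at $(x,\Omega)=(0,0)$ obeys $x'=3(\mu_+-x)(1-x^2)$. It therefore lies in this chart after some fixed distance $\ell_0$. The map over that distance is smooth near $(0,0)$, because Eq. (4) is smooth and the final section is transverse. It is a composition of flow and section maps preserving $\{\Omega=0\}$, and has the form
$$(w,s)=\big(w_0(x,\Omega),\ \Omega\, b_0(x,\Omega)\big),\qquad b_0(0,0)>0 .$$
Composing with the linear flow proves the lemma with $B=b_0(0,0)e^{-\kappa\ell_0}$. ∎

The third element uses the slope $\mu=g$, which is a known integrable case [22]. We derive the integrals that we need.

**Lemma 3 (cliff and ramp).** *Suppose that $x_{\rm in}$ tends to a constant in $(0,1)$, that $\Omega_{\rm in}/\eta\to\zeta$, and that $K\eta\to\infty$. After a cliff $K$ followed by a ramp of slope $g$ and length $\ell$, with $4(1-g)^2e^{-(1-g)\ell}=\eta\eta'$,*
$$\Omega_{\rm out}/\eta'\to1/\zeta,\qquad (x_{\rm out}-g+k(g)\Omega_{\rm out})/\eta'\to0 .$$
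*The maximum of $\Omega$ along this ramp tends uniformly to 1.*

*Proof.* The orbit crosses the ramp by (F2). Put $\tau=\Omega/(1-x)^2$ and $r=Y/\Omega$. For $\mu=g$, Eqs. (4) and (5) give

$$\tau'=-6(1-g)x\tau,\qquad r'=6g(1-x)r,\qquad \frac{1+x}{1-x}=\tau(1+r).\tag{16}$$

In particular $\tau\propto e^{-(1-g)\psi}$. Let $\nu=(1-g)/(2g)$ and $\theta=(1-g)/(1+g)$. Then

$$J=r^\nu(1+\theta r-1/\tau)\tag{17}$$

is constant, since $J'=3(1-g)r^\nu[(1-x)(1+r)-(1+x)/\tau]=0$.

Just after the cliff,
$$r=\frac{Y_{\rm in}}{K\Omega_{\rm in}}\to0,\qquad x\to1,\qquad \eta\tau=\frac{\eta(1+x)^2}{\Omega_{\rm in}(1+r)^2}\to\frac4\zeta .$$
Hence $J>0$ and $J\to0$. At the end of the ramp, $\tau/\eta'\to1/[(1-g)^2\zeta]$.

There $R=\tau r$ solves
$$R^\nu(\tau+\theta R-1)=j,\qquad j:=J\tau^{1+\nu}>0 .$$
For $\tau<1$ this equation has exactly one positive root. The root is a smooth function of $(\tau,j)$ near $(0,0)$, with $R=(1-\tau)/\theta+O(j)$. The last identity in Eq. (16) gives
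$$x=g-g(1-g)\tau+O(\tau^2+j),\qquad \Omega=(1-x)^2\tau .$$
Since $j/\eta'\to0$ and $k(g)=g/(1-g)$, both limits follow.

At the point of the ramp where $\tau=1$, we have $\theta r^{1+\nu}=J\to0$. Then Eq. (16) gives $x\to0$ and $\Omega\to1$. ∎

*Proof of Theorem 3.*

**Step 1: the return map.** We describe one period for $\alpha=1$.

In case (a), take a plateau of length $D_0$ and then a ramp of slope $\mu_+$ with $Be^{\kappa\ell}c_2\delta^{1+\gamma}=\delta$. Then $e^{-\sigma\ell}=O(\delta^{\gamma\sigma/\kappa})=o(\delta)$, so the last statement of Lemma 2 applies.

In case (b), let $\eta=1/\ln(1/\delta)$, and take the following in order:

1. a plateau of length $D_0$;
2. a ramp of slope $\mu_+$ with $Be^{\kappa\ell}c_2\delta^{1+\gamma}=\eta$;
3. the element of Lemma 3 with $\eta'=\eta$ and ramp length $\ell_1$;
4. the element of Lemma 3 with $\eta'=\delta$ and ramp length $\ell_2$.

The period $L=D_0+\ell+\ell_1+\ell_2$ is of order $\ln(1/\delta)$ and does not depend on $K$. We use the same $K$ for both cliffs, and fix it by
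$$2\ln K=\bar\mu L-\mu_+\ell-g(\ell_1+\ell_2)\ge(\bar\mu-\mu_+)L .$$
The mean slope is then exactly $\bar\mu$, and $K\eta\to\infty$. The two inversions $\zeta\mapsto1/\zeta$ cancel.

For general $\alpha$, use the potential $V(\psi/\alpha)^\alpha$. This keeps all slopes, and multiplies all lengths and $\ln K$ by $\alpha$. Its effect on the plateau is included in Lemma 1. Elsewhere it only introduces factors tending to 1, because $\delta\ln(1/\delta)\to0$.

In both cases the lemmas show that the return map, in the coordinates (13), tends to $(F_A,0)$.

**Step 2: the limit family.** We check (F3) for $f_A(z)=Az(1-z)^\gamma$. The critical point $z_c=1/(1+\gamma)$ is non-degenerate. The Schwarzian derivative is negative on $(0,1)$, because
$$\frac{d^2}{dz^2}\ln|df_A/dz|=-\frac{\gamma-1}{(1-z)^2}-\frac1{(z-z_c)^2}<0 .$$
The critical value is $A/A_1$, where $A_1=(1+\gamma)^{1+\gamma}/\gamma^\gamma$. We consider $A$ slightly below $A_1$. The fixed point $z_0=1-A^{-1/\gamma}$ then has multiplier $1-\gamma(A^{1/\gamma}-1)<-1$.

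Let $z_n(A)$ be the successive preimages of $z_0$ in $(0,z_c)$. They decrease geometrically, uniformly in $A$, since $A(1-z_c)^\gamma>1$. Differentiating $f_A(z_{n+1})=z_n$ gives
$$\partial_A\ln z_n=\frac1A+\Big(1-\frac{\gamma z_{n+1}}{1-z_{n+1}}\Big)\partial_A\ln z_{n+1}.$$
The product of the bracketed factors converges to a positive limit. Hence $|\partial_A\ln z_n|=O(n)$.

On the other hand, $f_A^2(z_c)=(A^2/A_1)(1-A/A_1)^\gamma$ vanishes at $A_1$. So for large $n$ there is $A_*<A_1$ with $f^2_{A_*}(z_c)=z_n(A_*)$, and $A_1-A_*$ is exponentially small in $n$. At this parameter,
$$\partial_A\ln f_A^2(z_c)=\frac2A-\frac{\gamma}{A_1-A}$$
is exponentially large in magnitude. Thus $\partial_A[f_A^2(z_c)-z_n]\ne0$ for large $n$, which is condition 2. Fix such an $n$, and write $f=f_{A_*}$.

The critical orbit lands on the repelling point $z_0$ and avoids $z_c$. All periodic orbits in $(0,1)$ lie in the invariant interval $[f^2(z_c),f(z_c)]$. By Singer's theorem [23], a non-repelling one would attract the critical point or an endpoint of this interval. This is impossible, since all three land on $z_0$.

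Take $I=[z_-,z_+]$, with $z_+<1$ slightly above $f(z_c)$ and $z_->0$ slightly below $f(z_+)$. Then $f(I)\subset\operatorname{int}I$, and condition 1 holds. Condition 3 is immediate from Eq. (14). For small $u_0$ and $A$ near $A_*$, we have $F_A(X)\subset\operatorname{int}I$.

We now fix $\delta$ so small that the return map lies within half the $C^3$ tolerance of (F3).

**Step 3: smoothing.** Put $v=\rho_b^{-1/\gamma}$. For $x>0$ the field equations are

$$\frac{dv}{d\psi}=\frac{\partial E}{\partial H},\qquad \frac{dH}{d\psi}=-\frac{\partial E}{\partial v},\qquad E=\frac v2\sqrt{H^2-\frac{v^{-\gamma}+V(\psi)}{3}} .\tag{18}$$

They involve $V$ but not its derivative, so they also hold across cliffs. Write $V=e^{-\alpha W(\xi)}$ with $\xi=\psi/\alpha$. Here $W$ is non-decreasing and is the sum of a linear and a periodic function. With $\xi$ as time, the equations depend smoothly on $\alpha$.

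Replace the periodic part of $W$ by its $m$-th Fejér mean, and call the result $W_m$. Its derivative is the Fejér mean of the positive measure $dW$. This is a strictly positive trigonometric polynomial with the same mean. In case (a) it is at most $\mu_+$.

We have $W_m\to W$ in $L^1$ and at all points of continuity. Since these functions are monotone, for every $t>0$ and all large $m$,
$$W(\xi-t)-t\le W_m(\xi)\le W(\xi+t)+t .$$
Along the compact family of orbits from Step 1, the radicand in Eq. (18) has a positive lower bound, on both sides of each cliff. It therefore keeps a positive lower bound when $W$ is replaced by $W_m$.

Gronwall's inequality, applied to Eq. (18) and its variational equations, now gives uniform convergence of the solutions and of their derivatives in the initial data and in $\alpha$. Since $W$ is continuous at the section, the return maps converge in $C^3$.

For large $m$ they are embeddings of $X$ into its interior, with $|\det DT_A|<1$, and they satisfy (F3). The map $A\mapsto\alpha$ is a diffeomorphism, so a set of $\alpha$ of positive measure has the SRB measure described in section 2. The return time is smooth and positive, so its suspension is a chaotic attractor of Eq. (4).

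The two stages required in (b) occur on the ramps of Lemma 3 and at the exit of the plateau. They persist under the uniform convergence just proved. ∎

### 3.4 Dynamical system for periodic slope with $\bar\lambda^2>6$

In this range no special design is needed. We again allow $0<\gamma_b<2$.

**Theorem 4.** *Let $\lambda$ be $C^1$ and periodic, with $\bar\lambda>\sqrt6$, and suppose that $\lambda$ vanishes somewhere. Then Eq. (4) has positive topological entropy. The same is true for all $C^1$ slopes of the same period that are uniformly close enough to $\lambda$.*

*In contrast, for every $0<\bar\lambda<\sqrt6$ there is a smooth periodic slope with a zero for which the entropy vanishes.*

The proof constructs a topological horseshoe by stretching paths, in the manner of [24]. A field that barely passes a critical point dilutes the matter strongly. It then crosses many periods before the matter stops it again.

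*Proof.* We let $\psi$ range over $\mathbb R$. Since $\bar\mu>1$, the function $Ve^\psi$ tends to zero at $+\infty$. It is increasing at a zero of $\mu$. Let $\psi_1$ be its last point of global maximum to the right of such a zero, and let $\psi_0$ be the last zero of $\mu$ before $\psi_1$. Then
$$\mu(\psi_0)=0,\qquad \mu_\psi(\psi_0)\ge0,\qquad \mu>0\ \text{on }(\psi_0,\psi_1].$$

**Step 1: the flight.** For small $\omega\in(0,\frac12)$, $x$ is close to 1 throughout $U=\{x>0,\ \Omega\le\omega,\ \tilde Y\le\omega\}$. So there is $b>0$ such that, in $U$,

$$b\le\frac{d\ln\Omega}{d\psi}\le1,\qquad \frac{d\ln\tilde Y}{d\psi}\le-b .\tag{19}$$

On $\{\Omega=0\}$ we have $d\ln Y/d\psi=x-\mu\le1-\mu$. An orbit in this surface that leaves $\psi_1$ with $x\ge0$ therefore satisfies
$$Y\le\frac{V(\psi)e^\psi}{V(\psi_1)e^{\psi_1}}<1\qquad(\psi>\psi_1).$$
It keeps $x>0$, and it has $\tilde Y<\omega/2$ at some fixed $\psi_2>\psi_1$.

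By compactness, there is $\omega_1\in(0,\omega)$ with the following property. Every orbit leaving $\psi_1$ with $x\ge0$ and $0<\Omega\le\omega_1$ keeps $x>0$, and lies in $U$ at $\psi_2$ with $\Omega<\omega$. The ratio $\Omega(\psi_2)/\Omega(\psi_1)$ lies between two positive constants.

By Eq. (19), such an orbit stays in $U$ until it crosses $\Sigma=\{\Omega=\omega,\ x>0\}$ transversally. The point of arrival $\psi_\Sigma$ depends continuously on the data, and

$$\ln\frac{\omega}{\Omega(\psi_2)}\le\psi_\Sigma-\psi_2\le\frac1b\ln\frac{\omega}{\Omega(\psi_2)},\qquad \tilde Y(\psi_\Sigma)\le\omega e^{-b(\psi_\Sigma-\psi_2)} .\tag{20}$$

**Step 2: a rectangle in $\Sigma$.** On $\{Y=0\}$ we have $dx/d\psi=-\frac12(1-g)(1-x^2)$. An orbit starting on $\Sigma\cap\{Y=0\}$ therefore tends to $x=0$, $\Omega=1$ after a fixed finite distance $D_\omega$. Put $\psi_c=\psi_0-D_\omega$ and $c=(1-g)/4$.

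Choose $0<d<\min(1,L/8,\psi_1-\psi_0)$ so that $\mu(\psi)\le c^2(\psi_0-\psi)$ on $[\psi_0-2d,\psi_0]$. For small $\eta>0$, let
$$Q=\{p\in\Sigma:\ |\psi-\psi_c|\le d,\ 0<Y\le\eta\}.$$
Call $p\in Q$ *passing* if its orbit reaches $\psi_1$ with $x>0$ throughout. The passing set is open in $Q$, and the passing time is continuous on it.

*No point of the left edge is passing.* Consider the open wedge
$$\psi_0-2d<\psi<\psi_0,\qquad 0<x<c(\psi_0-\psi).$$
On its slanted side $x^2<c$, and
$$[x-c(\psi_0-\psi)]'\le3x\,[\,c-(1-g)+x^2+2c\,]<0 .$$
So an orbit in the wedge cannot reach $\psi_0$ while keeping $x>0$. The orbit from the corner $\psi=\psi_c-d$, $Y=0$ enters the wedge in finite time. For small $\eta$, so do all orbits from the left edge.

*Every point of the right edge is passing, and $\Omega(\psi_1)$ has a uniform positive lower bound there.* By comparison with the corner $Y=0$, these orbits reach the region $\psi_0+d/2<\psi<\psi_1$, $\Omega>\frac12$ with $x>0$, if $\eta$ is small. They then pass by (F2).

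Let $\mu_{\min}>0$ be the minimum of $\mu$ on $[\psi_0+d/2,\psi_1]$. After the last moment before $\psi_1$ at which $\Omega\ge\frac12$,
$$x'\ge3\mu_{\min}(\tfrac12-x^2)-3x .$$
The remaining time to reach $\psi_1$ is thus uniformly bounded. Since $\Omega'\ge-6g\Omega$, the lower bound follows. We decrease $\omega_1$ so that it lies below this bound.

**Step 3: stretching.** We first show that a limit in $Q$ of passing points with bounded passing times is passing. The limiting orbit reaches $\psi_1$ with $x\ge0$ throughout. At an interior zero of $x$ we would have $x'=0$, and so $\mu=0$. The orbit would then lie in the invariant set $\{x=0,\ \psi=\text{const}\}$, which is impossible. A zero at the endpoint is excluded because $x'>0$ there.

Now take a path $p(t)$, $0\le t\le1$, crossing $Q$ from the left edge to the right edge. Let $t_0<1$ be the last parameter that is not passing. By the preceding paragraph, the passing time tends to infinity as $t\downarrow t_0$. Eq. (6) then gives $\Omega(\psi_1)\to0$.

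Let $t_1>t_0$ be the first parameter with $\Omega(\psi_1)=\omega_1$. On $(t_0,t_1]$ the function $\psi_\Sigma$ is continuous. By Eq. (20), it tends to infinity at $t_0$, and at $t_1$ it is bounded independently of the path.

Hence there is an integer $m$, independent of the path, with the following property. For each $j\in\{m,m+1\}$, some closed subpath returns to $\Sigma$ sweeping across the window
$$|\psi-\psi_c-jL|\le2d,$$
with $Y\le\eta/2$. We take $m$ so large that the last distance $2L$ before each such return is covered inside $U$.

**Step 4: entropy.** Along each of these orbits $\Omega$ drops from $\omega$ to at most $\omega_1$. So at some moment $\Omega\le\omega$ and $\Omega'<0$, which implies $Y>(1-g)(1-\omega)$. Since $Y/V$ is non-decreasing, the value of $Y$ on return is at least $2\eta_1$, where $\eta_1>0$ is independent of the path.

Let $Q'=Q\cap\{Y\ge\eta_1\}$. Let $\mathcal C$ be the set of passing points of $Q'$ that have $\Omega(\psi_1)\le\omega_1$ and return in one of the two windows. By Eq. (6), their return times are bounded by some $T$. By the first paragraph of Step 3, $\mathcal C$ is compact.

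Now replace $\mu$ by any slope that is uniformly close enough to it. The orbits from $\mathcal C$ change uniformly little. They keep $x>0$, and return transversally within time $T+1$ with $\eta_1\le Y\le\eta$. They satisfy $d\ln\Omega/d\psi\ge b/2$ over the last distance $3L/2$. Thus every path crossing $Q'$ still has, for each $j\in\{m,m+1\}$, a subpath whose return crosses $Q'+jL$.

By iteration, every word in $\{m,m+1\}^n$ is realized by an orbit within time $n(T+1)$. We claim that these $2^n$ orbits are $\epsilon_0$-separated in the maximum metric, with
$$\epsilon_0=\min\{L/4,\ \omega(1-e^{-bL/4})\}.$$

Suppose that two of them remain closer than $\epsilon_0$. Their lifted values of $\psi$ then remain within $L/4$. Consider the first letter at which their words differ. When the orbit with letter $m$ returns, it has $\Omega=\omega$. At that moment the other is between $L/2$ and $3L/2$ short of its own return, so it has $\Omega\le\omega e^{-bL/4}$. This is a contradiction.

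The topological entropy is therefore at least $\ln2/(T+1)$.

**Step 5: sharpness.** Let $0<\bar\mu<1$, and choose $\epsilon\in(0,1)$ with $(1-\epsilon)^{3/2}>\bar\mu$. Choose a smooth periodic $P$ such that $V\le\epsilon V(L)$ on a subset of $[0,L]$ of length at least $(1-\epsilon)L$. This potential has a local minimum.

The field energy $\rho_\phi\ge V$ is non-increasing, and
$$-(\ln\rho_\phi)'=\frac{|x|}{1-\Omega}\,|\psi'|\ge\sqrt{1-V/\rho_\phi}\;|\psi'| .$$
Suppose that $\psi\to+\infty$ along an orbit with $Y>0$. Between its first arrivals at $nL$ and $(n+1)L$, we have $\rho_\phi\ge V((n+1)L)$. So $\ln\rho_\phi$ falls by at least $(1-\epsilon)^{3/2}L$, while $\ln V$ falls by only $\bar\mu L$. For large $n$ this contradicts $\rho_\phi\ge V$.

By Eq. (10), an ergodic measure on $\{\Omega Y>0\}$ would have $\langle x\rangle>0$, and hence orbits with $\psi\to+\infty$. So there is no such measure, and (F1) gives zero entropy. ∎

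We give two examples.

For Tian's potential (1) with $\lambda_1>\lambda_2$, the slope has mean $\bar\lambda=(\lambda_1+\lambda_2)/2$ and minimum $\lambda_2$. For every $\bar\lambda>\sqrt6$ and $\alpha>0$, there is therefore a number $\lambda_2^*>0$, depending on $\bar\lambda$, $\alpha$ and $\gamma_b$, such that the entropy is positive whenever $\lambda_2<\lambda_2^*$. An explicit case is $V=e^{-3(\phi+\sin\phi)}$, with dust or radiation.

For the potential $V=V_0e^{-\bar\lambda\phi}(1+A\sin\nu\phi)$ of [12], with $0<A<1$, the entropy is positive whenever $\bar\lambda>\sqrt6$ and $A\nu\ge\bar\lambda\sqrt{1-A^2}$.

## 4 Cosmological Implications and Conclusion

### 4.1 Single-valued $\Gamma(\lambda)$ vs periodic slope

The question of [1] has a negative answer for the closed systems written there, and a positive answer for flat single-field cosmology with matter. The difference is whether the dimensionless variables determine $\rho_b$. If they do, the dilution of matter forbids recurrence.

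For a periodic slope, a shift of $\phi$ by one period only rescales $V$. The observables $\Omega_\phi$ and $w_\phi$ can then recur, and can do so chaotically, while $H$ and $\rho_b$ keep decreasing. No ghost, curvature or coupling to matter is needed.

For dust, the limit (14) at $u=0$ is exactly the logistic map $z\mapsto Az(1-z)$. The factor $z$ is the matter brought onto the plateau. The factor $1-z$ is its extra dilution when the field almost stops at the far edge.

### 4.2 Individual histories vs mean values

Although individual histories are sensitive to initial data, some averages are fixed. For every ergodic measure on $\{\Omega Y>0\}$, Eq. (10) gives
$$\Big\langle\frac{d\phi}{dN}\Big\rangle=\frac{3\gamma_b}{\bar\lambda},\qquad \langle w_{\rm tot}\rangle=\gamma_b-1,\qquad \langle\Omega_\phi\rangle=\frac{3\gamma_b}{\bar\lambda^2}+\frac{2}{\gamma_b}\operatorname{Var}(x).$$

For the potential (1), the field thus crosses on average $3\gamma_b/[\pi\alpha(\lambda_1+\lambda_2)]$ periods per e-fold. This is the principal frequency found numerically in [11] and checked there for weak modulation. As a mean rate it is exact for any modulation.

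With ordinary matter, acceleration on these attractors is always temporary. By Theorem 3(b), it can nevertheless alternate forever with matter domination.

### 4.3 Proved results vs open problems

For $1\le\gamma_b<2$, Theorems 2 and 3 show that a periodic slope can give chaos if and only if $\bar\lambda^2>3\gamma_b$. The same threshold holds for $\sup\lambda^2$. Theorem 4 identifies $\bar\lambda^2=6$ as the threshold above which a critical point forces chaos.

Several points remain open. Theorem 3 does not bound the degree of the trigonometric polynomial. Theorem 4 gives chaotic orbits but does not show that they attract, and it leaves out the value $\bar\lambda=\sqrt6$. We have not estimated $\lambda_2^*$, so the particular numerical attractors of [10, 11] are not certified here. We also make no claim that the potentials of Theorem 3 fit observations.

## References

[1] W. Fang, H. Tu, J. Huang and C. Shu, arXiv:1402.4045.

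[2] E. J. Copeland, A. R. Liddle and D. Wands, Phys. Rev. D **57**, 4686 (1998).

[3] S. Bahamonde, C. G. Böhmer, S. Carloni, E. J. Copeland, W. Fang and N. Tamanini, Phys. Rep. **775–777**, 1 (2018).

[4] S. Y. Zhou, Phys. Lett. B **660**, 7 (2008).

[5] W. Fang, Y. Li, K. Zhang and H. Q. Lu, Class. Quantum Grav. **26**, 155005 (2009).

[6] V. Faraoni, M. N. Jensen and S. A. Theuerkauf, Class. Quantum Grav. **23**, 4215 (2006).

[7] E. Calzetta and C. El Hasi, Class. Quantum Grav. **10**, 1825 (1993).

[8] N. J. Cornish and J. J. Levin, Phys. Rev. D **53**, 3022 (1996).

[9] L. T. Butler, arXiv:2005.03740.

[10] S. X. Tian, Phys. Rev. D **101**, 063531 (2020).

[11] S. X. Tian, arXiv:2010.03314.

[12] S. Dodelson, M. Kaplinghat and E. Stewart, Phys. Rev. Lett. **85**, 5276 (2000).

[13] L.-S. Young, Topology **16**, 469 (1977).

[14] Q. Wang and L.-S. Young, *Toward a theory of rank one attractors*, Ann. of Math. **167**, 349 (2008).

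[15] Q. Wang and L.-S. Young, *Strange attractors with one direction of instability*, Commun. Math. Phys. **218**, 1 (2001).

[16] Q. Wang and L.-S. Young, *Nonuniformly expanding 1D maps*, Commun. Math. Phys. **264**, 255 (2006).

[17] L.-S. Young, J. Stat. Phys. **108**, 733 (2002), and references therein.

[18] A. Katok, Publ. Math. IHÉS **51**, 137 (1980).

[19] A. Alho, W. C. Lim and C. Uggla, arXiv:2201.07596.

[20] A. Alho, C. Uggla and J. Wainwright, arXiv:2209.09684.

[21] S. Sternberg, Amer. J. Math. **80**, 623 (1958).

[22] H. Dehnen, V. R. Gavrilov and V. N. Melnikov, arXiv:gr-qc/0212107.

[23] D. Singer, SIAM J. Appl. Math. **35**, 260 (1978).

[24] J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. **353**, 2513 (2001).
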